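\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\title{A criterion for K-stability of singular hyperelliptic Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperelliptic Fano 3-folds with canonical Gorenstein singularities form $47$ families. For $43$ of them, including the $41$ families without smooth members, we determine exactly which members are K-stable, K-polystable and K-semistable.
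\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano 3-fold with canonical Gorenstein singularities. It is called hyperelliptic if $|-K_X|$ is free but not very ample. Such 3-folds form Families $H_1,\dots,H_{47}$, and only $H_1,\dots,H_4,H_6,H_9$ have smooth members \cite{PCS}. The other $41$ families were studied by Abban, Cheltsov, Dubouloz, Fujita, Kishimoto and Park \cite{ACDFKP}. They proved K-stability of a \emph{general} member of $H_5,H_7,H_8,H_{11},H_{12},H_{13}$, found one K-polystable member in each of $H_{10}$ and $H_{17}$, and showed that the remaining families contain no K-semistable 3-folds. In this paper we settle the problem for \emph{every} member of every Family $H_n$ with $n\geqslant 5$.

By \cite[Theorem 1.5]{PCS}, such a 3-fold is the anticanonical model of a double cover of a scroll $\F=\F(d_1,d_2,d_3)$ with $d_1\geqslant d_2\geqslant d_3\geqslant 0$. The cases that matter are
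$$
\begin{array}{c|cccccccccc}
n&5&6&7&8&9&10&11&12&13&17\\ \hline
d_1d_2d_3&210&211&220&221&222&300&311\mkern-9mu\llap{\phantom{1}}&&&
\end{array}
\makebox[0pt]{}
$$
\vspace{-3.2em}
$$
\begin{array}{c|cccccccccc}
n&5&6&7&8&9&10&11&12&13&17\\ \hline
d_1&2&2&2&2&2&3&3&3&3&4\\
d_2&1&1&2&2&2&0&1&1&2&0\\
d_3&0&1&0&1&2&0&0&1&0&0
\end{array}
$$
Put $d=d_1+d_2+d_3$. Let $M$ be the tautological class, and let $L$ be the class of a fiber of $\F\to\PP^1$. The Cox ring of $\F$ is $R=\CC[x_1,x_2,x_3,t_1,t_2]$, where $x_i$ has class $M-d_iL$ and $t_j$ has class $L$. The branch surface $B$ is given by a form $f\in R$ of class $4M+(4-2d)L$. By \emph{coordinates} we mean the images of the variables under a graded automorphism of $R$, and two forms are \emph{equivalent} if such an automorphism maps one to the other. Set
$$
s_i=\frac14\Big(1+\frac{d_i}{d}\Big),\qquad s_0=\frac{1}{4d}\sum_{i\leqslant j}d_id_j,\qquad \sigma=\frac{3d-2}{16d},
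$$
$$
p=(2-2s_1,\ 2-2s_2,\ 2-2s_3,\ 2-2s_0,\ 2-2s_0).
$$

Choose coordinates, and give them weights $a\in\mathbb{Q}^5$. We write $\wt(\varphi)$ for the least weight of a monomial of a form $\varphi$, with $\wt(0)=\infty$, and $\ini(\varphi)$ for the sum of the terms of this weight. The weights are \emph{trivial} if $\ini(\varphi)=\varphi$ for all forms $\varphi$. A form that is quadratic in $x_1,x_2,x_3$ is \emph{admissible} if it has rank $3$ over $\CC(t_1,t_2)$ and does not lie in the ideal $(t_1,t_2)$. For $n=5$, put $Q=x_1x_3+x_2^2$. Consider the following conditions.
\begin{enumerate}
\item[(A)] One has $\wt(f)\leqslant\langle p,a\rangle$.
\item[(B)] If $n\leqslant 9$ and $f=z^2+h$, where $\ini(z)$ is admissible and $\wt(h)>2\wt(z)$, then
$$
(1-\sigma)\wt(f)+\sigma\wt(h)\leqslant\langle p,a\rangle.
$$
\item[(C)] If $n=5$, then $\ini(f)\neq Q(t_1t_2Q+x_3^2)$.
\end{enumerate}
We call $f$ \emph{exceptional} if $n=5$ and $f$ is equivalent to
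$$
g_2(t_1,t_2)Q^2+g_1(t_1,t_2)x_2x_3Q+x_3^2(\alpha x_1x_3+\gamma x_2^2),\qquad \deg g_i=i,\quad \alpha,\gamma\in\CC.
$$

\begin{maintheorem*}
Let $X$ be any member of Family $H_n$ with $n\geqslant 5$. The following assertions hold, where the conditions are imposed for all coordinates and all weights.
\begin{enumerate}
\item[$(1)$] $X$ is K-semistable if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\item[$(2)$] $X$ is K-stable if and only if $f$ is not exceptional, \textup{(B)} holds strictly, and \textup{(A)} holds strictly for non-trivial weights.
\item[$(3)$] $X$ is K-polystable if and only if it is K-semistable, $f$ is not exceptional, \textup{(B)} holds strictly, and $\ini(f)$ is equivalent to $f$ whenever \textup{(A)} is an equality.
\end{enumerate}
\end{maintheorem*}

For $n\geqslant 10$, only (A) remains. Thus $X$ is K-semistable (respectively, K-stable) exactly when, in all coordinates, $p$ lies in the Newton polytope of $f$ (respectively, in its three-dimensional interior). The theorem also replaces the generality assumption of \cite{ACDFKP} by a condition on singularities.

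\begin{corollary}\label{cor:smooth}
The 3-fold $X$ is K-stable in each of the following cases:
\begin{itemize}
\item $n=5$ and $B$ is smooth;
\item $n\in\{7,8,11,13\}$, the surface $B$ is smooth away from the curve $\{x_1=x_2=0\}$, and its transversal singularity at a general point of this curve is a node (an ordinary cusp if $n=13$);
\item $n=12$ and $B$ is the union of $\{x_1=0\}$ and a smooth surface transversal to it.
\end{itemize}
\end{corollary}

In the following two cases, the criterion reduces to classical GIT.

\begin{corollary}\label{cor:13}
A member of $H_{13}$ is K-semistable (K-polystable, K-stable) if and only if $f$ is equivalent to
$$
x_1^2x_3^2+2x_2^3x_3-\sum_{k=2}^6b_k(t_1,t_2)x_1^{k-2}x_2^{6-k},\qquad\deg b_k=k,
$$
where $(b_2,\dots,b_6)$ is semistable (polystable, stable) for the action of $\mathrm{SL}_2$.
\end{corollary}

\begin{corollary}\label{cor:10}
A member $\{w^2=xc_1(z,t)+yc_2(z,t)+\cdots\}\subset\PP(1_x,1_y,3_z,3_t,5_w)$ of $H_{10}$, where $c_1,c_2$ are cubic forms, is K-semistable if and only if $c=xc_1+yc_2$ is semistable for $\mathrm{SL}_2\times\mathrm{SL}_2$. The K-polystable members are the hypersurfaces $\{w^2=c\}$ with $c$ polystable.
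\end{corollary}

In particular, the K-polystable members of $H_{10}$ depend on one parameter. This corrects a remark in the introduction of \cite{ACDFKP}, which states that there is only one.

\begin{remark}
Smooth members of $H_6$ are K-stable by \cite{CDF}, and \cite{De} gives a sufficient condition in terms of the singularities of the fibers. Members of $H_9$ are products, so the answer for them also follows from \cite{OSS,Zh20}. We do not treat $H_1,\dots,H_4$.
\end{remark}

Let us describe the idea of the proof. Among the valuations appearing in (A) and (B) that lie over a given point of $\PP^1$, we choose one with the least $\beta$-invariant. It defines a new model of the fibration, and we apply the adjunction argument of Abban and Zhuang \cite{AZ} to the central fiber of this model. Choosing a model by minimization goes back to Koll\'ar \cite{Ko}; see also \cite{AFK}. Condition (B) reflects the replacement of double conics and double quadrics known from \cite{OSS,ADL}.

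\section{Proof of the Main Theorem}

A \emph{valuation} will be a non-negative rational multiple of $\ord_E$, where $E$ is a prime divisor over $\F$. Let $A$ be the log discrepancy with respect to $\F$, let $S(\ord_E)=\frac1d\int_0^\infty\vol(M-uE)du$, and put
$$
\beta(v)=A(v)-\tfrac12v(f)-S(v).
$$
We use the following known results.

\begin{enumerate}
\item[(I)] The 3-fold $X$ is a crepant double cover of the anti-log-canonical model of $(\F,\frac12B)$. So, by \cite[Theorem 1.2]{LZ} and \cite{Fu,Li,BX}, it is K-semistable (K-stable) if and only if $\beta(v)\geqslant0$ ($\beta(v)>0$) for all non-trivial $v$. If $X$ is K-polystable, every $v$ with $\beta(v)=0$ is induced by a one-parameter subgroup of $\mathrm{Aut}(\F,B)$ \cite{BX}. Conversely, let $X$ be K-semistable, and let $\mathbb{T}\subset\mathrm{Aut}(\F,B)$ be a maximal torus. If every $\mathbb{T}$-invariant $v$ with $\beta(v)=0$ degenerates the pair to itself, then $X$ is K-polystable \cite{LWX,Zh21}.
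\item[(II)] A basis $\varphi_1,\dots,\varphi_N$ of $H^0(mM)$ gives the basis type divisor $D=\frac1{mN}\sum\{\varphi_i=0\}$. Any two filtrations have a common compatible basis \cite{AZ}. For bases compatible with $v$, one has $v(D)\to S(v)$ as $m\to\infty$. For $\varepsilon>0$ and $m\gg0$, one has $v(D)\leqslant(1+\varepsilon)S(v)$ for all $v$ and all $D$ \cite{BJ}. This holds for any big divisor on a normal projective variety.
\item[(III)] One has $S(\ord_{\{x_i=0\}})=s_i$ and $S(\ord_{\{t_j=0\}})=s_0$, and $s_0>1$ for $n\geqslant14$, $n\neq17$ \cite[\S 2.1]{ACDFKP}. Here $s_i$ is the mean of $\mu_i$ on the simplex $\mu_1+\mu_2+\mu_3=1$ with density proportional to $\sum d_i\mu_i$.
\end{enumerate}

\subsection{K-unstable cases}\label{ss:unstable}

Weights $a$ define a toric valuation $v_a$. Adding trivial weights changes neither $v_a$ nor (A), (B), (C). So we may \emph{normalize} $a$ such that the least weight of the $x_i$ and the least weight of the $t_j$ are zero. Then $A(v_a)$ is the sum of the weights, and (III) gives
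\begin{equation}\label{eq:A}
2\beta(v_a)=\langle p,a\rangle-\wt(f).
\end{equation}

For an irreducible form $z$, put $\sigma(z)=S(\ord_{\{z=0\}})$. This number depends only on the class of $z$. Suppose that $z_0=\ini(z)$ is irreducible and is not a monomial, and take a rational number $\lambda>0$. Write $R=R[y]/(y-z)$, and give $y$ the weight $\wt(z)+\lambda$. The graded ring of the induced filtration is the domain $R[y]/(z_0)$. Hence we get a valuation $v_{a,z,\lambda}$, which is an augmented valuation in the sense of MacLane \cite{Ma}.

\begin{lemma}\label{lem:aug}
One has $A(v_{a,z,\lambda})=A(v_a)+\lambda$ and $S(v_{a,z,\lambda})=S(v_a)+\lambda\sigma(z)$.
\end{lemma}

\begin{proof}
This is clear if $a$ is trivial. Otherwise the toric divisor of $v_a$ meets the strict transform of $\{z=0\}$ transversally at the generic point of the curve $z_0=0$, and our valuation is monomial with respect to these two divisors. This gives the first formula. For the second, take the products $\varphi z^j$, where $\varphi$ is a monomial not divisible by the leading monomial of $z_0$ in some monomial order. They form a basis compatible with $v_a$, $v_{a,z,\lambda}$ and $\ord_{\{z=0\}}$.
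\end{proof}

In (B), the form $z$ has the class of $x_2x_3$. So $\sigma(z)$ is the mean of $\min\{\mu_2,\mu_3\}$, which equals $\sigma$. For $2\lambda=\wt(h)-\wt(f)$, the initial form of $f$ is $y^2+\ini(h)$, and
\begin{equation}\label{eq:B}
2\beta(v_{a,z,\lambda})=\langle p,a\rangle-(1-\sigma)\wt(f)-\sigma\wt(h).
\end{equation}
We call the valuations in \eqref{eq:A} and \eqref{eq:B} \emph{test valuations}.

\begin{corollary}\label{cor:necessary}
The conditions in the Main Theorem are necessary.
\end{corollary}

\begin{proof}
Let $n=5$. Then $p=(\frac76,\frac43,\frac32,\frac56,\frac56)$ and $\sigma(Q)=\frac12s_2=\frac16$. Put $e=(0,1,2,0,0)$. If $f$ is exceptional, then $\beta(v_{e,Q,1})\leqslant\frac{13}6+\frac56-3=0$. Suppose that (C) fails for $a$. Then $\beta(v_a)=0$, because $p$ is in the affine span of the exponents of $\ini(f)$. Hence, for small $\varepsilon>0$,
$$
\beta(v_{a+\varepsilon e,Q,2\varepsilon})=\varepsilon\big(\tfrac{13}6+\tfrac53-4\big)<0.
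$$
Finally, for any $n$, if $v$ is induced by a one-parameter subgroup of $\mathrm{Aut}(\F,B)$, then $(\gr_vR,\ini_vf)\cong(R,f)$. But $R[y]/(z_0)$ is not a polynomial ring if $z_0$ is admissible. Now apply (I), \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

If $s_0>1$, then (A) fails. From now on, we assume that $n\in\{5,\dots,13,17\}$.

\subsection{Horizontal valuations}\label{ss:horizontal}

Let $K=\CC(\PP^1)$. A valuation is \emph{horizontal} if it is trivial on $K$, and \emph{vertical} otherwise. We extend horizontal valuations to the geometric generic fiber $\PP^2_{\oK}$, which preserves log discrepancies.

\begin{lemma}\label{lem:compare}
Let $w$ be a valuation on $\PP^2$ or $\PP(1,1,4)$ over an algebraically closed field of characteristic zero. Choose homogeneous coordinates such that those of degree $1$ form a basis compatible with $w$. Let $\ow$ be the monomial valuation with the same values on the coordinates, and put $\rho=A(w)-A(\ow)$. If $w\neq\ow$, then $\rho>0$, and there is an irreducible $\ow$-homogeneous form $\zeta$, neither linear nor a monomial, such that
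$$
w(\varphi)\leqslant\ow(\varphi)+\rho\ord_\zeta(\ini_{\ow}\varphi)\quad\text{for all forms }\varphi.
$$
\end{lemma}

\begin{proof}
If $\ow$ is trivial, compatibility shows that the center of $w$ is a curve $\{\zeta=0\}$, so $w=\rho\ord_\zeta$. Otherwise, extract the toric curve $G$ of $\ow$. The center of $w$ is a point $\{\zeta=0\}$ in the open orbit of $G$, and $\zeta$ is not linear by compatibility. The number $\rho$ is the log discrepancy of $w$ with respect to the boundary $G$. The inequality follows from inversion of adjunction on $G$.
\end{proof}

Every flag $P\in\ell\subset\PP^2_{\oK}$ can be written as $\ell=\{y_i=0\}$, $P=\{y_i=y_j=0\}$, where $y_r\in x_r+\langle x_1,\dots,x_{r-1}\rangle_{\oK}$. Let $k$ be the third index, and call $(i,j,k)$ the \emph{type} of the flag. Thus $k=1$ means that $P\notin\{x_1=0\}$, and $i=3$ means that $\ell$ misses the point $O=(0:0:1)$.

A point, a line or a flag is \emph{split} if it is a coordinate one for some coordinates on $\F$. A point or a line defined over $K$ is given by three coprime binary forms, and it is split if and only if one of them is a non-zero constant. A flag is split if its point and its line are. We often use this together with Gauss' lemma.

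In Lemma \ref{lem:compare} on $\PP^2_{\oK}$, we choose a basis $y_1,y_2,y_3$ of the above shape, with
$$
w_1=w(y_i)\geqslant w_2=w(y_j)\geqslant w(y_k)=0.
$$
We say that $\ow$ has weights $(w_1,w_2)$ on the corresponding flag. If $\ow$ is non-trivial and $w\ne\ow$, then $w_1>w_2>0$, and $\zeta$ is a binomial containing $y_j^{\deg\zeta}$.

\begin{lemma}\label{lem:S}
Suppose that $\ow$ is non-trivial. Then
$$
S(w)\leqslant s_iw_1+s_jw_2+\tfrac12s_j\rho\qquad\text{and}\qquad S(w)\leqslant S(\ow)+\tfrac12\rho.
$$
If the flag is split, then $S(\ow)=s_iw_1+s_jw_2$. If, in addition, $\zeta$ is proportional to an irreducible form $z\in R$, then $S(w)\leqslant S(\ow)+\sigma(z)\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be a direct sum of line bundles of non-negative degree on $\PP^1$. Let $N^u\subset\mathcal{E}_{\oK}$ be spanned by the summands of degree at least $u$. For every subspace $V\subset\mathcal{E}_{\oK}$, we have
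\begin{equation}\label{eq:count}
\dim_\CC\big(V\cap H^0(\mathcal{E})\big)\leqslant\sum_{u\geqslant0}(u+1)\dim\gr_N^uV=\sum_{u\geqslant0}\dim(V\cap N^u).
\end{equation}
Apply this to the direct image of $mM$ and to $V=\{w\geqslant\tau\}$. Here $N^u$ is spanned by the monomials $y^\mu$ with $\sum d_r\mu_r\geqslant u$. Order the monomials so that the leading monomial of a form has the least $\ow$-weight and, subject to this, the largest $\mu_j$. Lemma \ref{lem:compare} and \eqref{eq:count} give
\begin{equation}\label{eq:count2}
\dim\{\varphi\in H^0(mM):w(\varphi)\geqslant\tau\}\leqslant\sum_{w_1\mu_i+(w_2+\rho/2)\mu_j\geqslant\tau}\Big(1+\sum d_r\mu_r\Big).
\end{equation}
Integrating in $\tau$, we get the first inequality. The formula for split flags follows from (III). The other two inequalities follow by applying Lemma \ref{lem:compare} to a basis compatible with $w$ and $\ow$. Indeed, $\ord_\zeta\leqslant m/2$, and in the split case the initial forms again make up a basis of $H^0(mM)$.
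\end{proof}

We will need to treat initial forms as well as $f$ itself. So, in the rest of this subsection, $f$ is \emph{any} non-zero form of class $4M+(4-2d)L$ that is homogeneous for some fixed weights $a$, possibly trivial. We assume that $f$ is \emph{horizontally semistable}. This means that (A) and (B) hold in all $a$-homogeneous coordinates, for all weights vanishing on $t_1,t_2$, and for all $z$ such that $z^2$ is $a$-homogeneous of the same weight as $f$.

Let $\Gamma\subset\PP^2_{\oK}$ be the quartic $f=0$. The split points, lines and flags to which we apply (A) and (B) will be canonically attached to a component or a singular point of $\Gamma$. Hence they are invariant under the $\mathbb{G}_m$-action given by $a$, and they are split by $a$-homogeneous coordinates. Condition (A) has the following consequences.
\begin{enumerate}
\item[(A1)] No split line is a multiple component of $\Gamma$.
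\item[(A2)] A split point has multiplicity at most $2$ on $\Gamma$, unless $n\in\{10,17\}$ and it lies off $\{x_1=0\}$. In particular, $\deg_{x_3}f\geqslant2$.
\item[(A3)] Take a split flag of type $(i,j,k)$. If $f$ has weight at least $4$ for the weights $(2,1)$, then $d_k\geqslant d_i$. If it has weight at least $6$ for the weights $(3,1)$, then $d_i=d_j=0$.
\end{enumerate}

Suppose that $n\leqslant9$, and let $z\notin(t_1,t_2)$ be an irreducible form of class $2M+(2-d)L$. Completing squares, we find coordinates, $a$-homogeneous if $z$ is, in which
\begin{equation}\label{eq:conic}
z=x_2x_3+c(t)x_1^2\ \text{ with } c\ne0,\qquad\text{or}\qquad n=6\ \text{ and }\ z=x_2^2+l(t)x_1x_3+c(t)x_1^2.
\end{equation}

\begin{lemma}\label{lem:reduced}
The curve $\Gamma$ is reduced.
\end{lemma}

\begin{proof}
Suppose that $f=gz^2$, where $z\in R$ is irreducible of positive degree in the $x_i$. First, let $z$ have class $M+bL$. It is not split by (A1). If $z$ involves $x_3$, then $b\geqslant1-d_3$. Then the coefficient of $x_1x_2$ in $g$ has degree at most $2-d_1-d_2<0$, so $x_1^2$ divides $g$, contrary to (A1). Otherwise $b\geqslant1-d_2$, and the coefficient of $x_3^2$ in $g$ has degree at most $2-2d_1<0$, contrary to (A2).

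Now let $z$ be quadratic. If it contains neither $x_2x_3$ nor $x_3^2$, then $n=9$ by (A3). If it contains one of them, then comparing degrees gives $d_1=2$. In both cases $g$ is constant and $z\notin(t_1,t_2)$. By \eqref{eq:conic} and (A2), the form $z$ is admissible. This contradicts (B) with $h=0$.
\end{proof}

Call a singular point of $\Gamma$ \emph{bad} if it is neither a node nor an ordinary cusp.

\begin{lemma}\label{lem:bad}
Let $P$ be a bad point. If its multiplicity is at least $3$, then
\begin{enumerate}
\item[(i)] $\Gamma$ consists of $\{x_1=0\}$ and three lines through $P\notin\{x_1=0\}$. Moreover, either $n\in\{10,17\}$ and $P$ is split, or $n=5$ and $f=x_1c(x_3,u)$, where $c$ is a cubic form over $\CC$, and $u\in\CC[x_1,x_2,t_1,t_2]$ is irreducible of class $M$.
\end{enumerate}
Otherwise $P$ is of type $\mathbb{A}_r$ with $r\geqslant3$. Let $\ell$ be its tangent line, and let $(i,j,k)$ be the type of the flag $P\in\ell$. Then one of the following holds:
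\begin{enumerate}
\item[(ii)] $r=3$, and either the flag is split or $d_k>d_i$;
\item[(iii)] $r\geqslant4$, $n\leqslant9$, the flag is split, the initial form of $f$ for the weights $(2,1)$ is the square of an admissible form, and $k\ne1$ if $n=5$;
\item[(iv)] $r\geqslant4$, $n\in\{5,11,13\}$, the type is $(3,2,1)$, and $\ell\not\subset\Gamma$; here $r\leqslant5$ if $n=11$, and $r=4$ if $n=13$;
\item[(v)] $r=5$, $n=5$, $\deg_{x_3}f=2$, the line $\ell\subset\Gamma$ is given by an irreducible form of class $M+L$, and $P=\ell\cap\{x_2=0\}$ in suitable coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts on reduced plane quartics. At most one point has multiplicity $\geqslant3$ or type $\mathbb{A}_{\geqslant4}$, so such a point is defined over $K$. If $r\geqslant4$ and $\ell\subset\Gamma$, then $r=5$, and $\ell$ is an inflectional tangent of the residual irreducible cubic. Then $f$ has weight $6$ for the weights $(3,1)$. If $r\geqslant4$ and $\ell\not\subset\Gamma$, the initial form for the weights $(2,1)$ defines a double smooth conic. In this case, $\Gamma$ is a union of two conics with one further node if $r=5$, and $\Gamma$ has no other singular point if $r\geqslant6$.

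If $n=9$, then $f$ has constant coefficients, everything is split, and (A2), (A3) give (ii) or (iii). Let $n\neq9$.

\emph{Case 1: $P\in\{x_1=0\}$ for some choice of coordinates.} Let $f'$ be the restriction to $x_1=0$ of $f$, or of $f/x_1$ if $x_1$ divides $f$. Then $f'\neq0$, and $P$ is a multiple root of $f'$. A monomial of $f'$ divisible by $x_3^2$ has a coefficient of degree at most $1$. If $x_3^4$ occurs, all coefficients of $f'$ are constant. So $P$ is split by Gauss' lemma, and it is a double point by (A2).

Write $P=\{x_1=x_q=0\}$. The coefficient of $x_q^2$ in the tangent cone is that of $x_2^2x_3^2$ in $f$, which has degree $4-2d_1\leqslant0$. If it is zero, then $\ell=\{x_1=0\}$. Otherwise $d_1=2$, and we may complete the square to get $\ell=\{x_q=0\}$. So the flag is split. Let $r\geqslant4$. Then $\ell\not\subset\Gamma$ by (A3). If $\ell=\{x_1=0\}$, then (A3) gives $n\in\{7,8\}$ and $q=3$, which is impossible since $x_3^4$ does not occur in $f$. Hence the initial form is $(x_2x_3+c(t)x_1^2)^2$ up to a constant, and we get (iii).

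From now on, we assume that Case 1 does not apply. Then $k=1$. If $d_1>d_2$, a point of type $\mathbb{A}_3$ satisfies (ii), and we disregard such points.

\emph{Case 2: $n=6$.} Setting $x_1=1$, we get a quartic surface in $\PP^3$, and $P$ gives a curve on it. A general plane section of the reduced surface has a point of the same type as $P$ at each point where the plane meets this curve. So the curve is a line, and $P$ is split. Thus $P=(1:0:0)$, and it is a double point. If $\ell$ is not split, we can write
$$
f=x_1^2y^2+2x_1yq+g,\qquad y=t_1x_3+t_2x_2,\quad q,g\in\CC[x_2,x_3].
$$
As $r\geqslant4$, the form $y$ divides $g-q^2$. So $g=q^2$, contrary to Lemma \ref{lem:reduced}. Hence the flag is split, and $\ell\not\subset\Gamma$ by (A3). The initial form is $(x_2^2+l(t)x_1x_3)^2$ in suitable coordinates, and we get (iii).

In the remaining cases, $f$ contains neither $x_3^4$ nor $x_2x_3^3$, and it can contain $x_1x_3^3$ only if $n\in\{5,10,12,17\}$. If $\deg_{x_3}f=2$, let $q$ be the coefficient of $x_3^2$. Let $u$ be an equation of the line $OP$, chosen irreducible in $R$ when $P$ is defined over $K$.

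\emph{Case 3: $n\in\{7,8\}$.} The form $q$ has constant coefficients and the line $OP$ is not constant, so $u\nmid q$. Hence $P$ is a double point and $i=3$. The discriminant of $f$ in $x_3$ is non-zero, has degree at most $4$ in $t_1,t_2$, and is divisible by $u^{r+1}$. So $r=3$, and we get (ii).

\emph{Case 4: $n\in\{10,12,17\}$.} Here $f=x_1c$, and $P$ is a triple point of the cubic $c$. Let $e$ be the degree of the first of the three coprime binary forms that define $P$. The linear forms vanishing at $P$ give a subbundle of $\bigoplus\mathcal{O}(d_r)$ of degree $d-d_1-e$, and $c$ is a binary cubic in them. Its discriminant is non-zero of degree
$$
6(d-d_1-e)+4(4-2d+d_1)=16-2d-2d_1-6e\leqslant4-6e.
$$
Thus $e=0$, the point $P$ is split, and (A2) gives (i).

\emph{Case 5: $n\in\{5,11,13\}$ and $P$ has multiplicity $\geqslant3$.} By (A2), $P$ is not split. Suppose first that $\deg_{x_3}f=2$. Then $u$ divides $f$ and $q$, and $P$ is a multiple root of $(f/u)|_{u=0}$. For $n=13$ this is impossible, as $q$ is proportional to $x_1^2$. If $u$ is split, the leading coefficient of $(f/u)|_{u=0}$ has degree at most $1$, so $P$ is split. Therefore $u$ is not split, which forces $n=5$ and $q=x_1u$ up to a constant.

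So $n=5$ in any case. Set $x_1=1$ and $\deg(t_1,t_2,x_2,x_3)=(1,1,1,2)$, so that $\deg f=6$. Completing the square or the cube, we get $f=u(y^2+g)$ or $f=y^3+gy+g'$, where $y=x_3+\gamma x_2^2+\cdots$. Then $u^2\mid g$ and $u^3\mid g'$. As $P$ is not split and $\Gamma$ is reduced, $\deg u=2$, and $f$ is a cubic form in $y$ and $u$. Finally, $\gamma=0$ because $\deg_{x_2}f\leqslant4$. This gives (i).

\emph{Case 6: $n\in\{5,11,13\}$ and $r\geqslant4$.} If $O\in\ell$, then $\ell\subset\Gamma$, and $\Gamma$ is smooth at $O$ with tangent $\ell\neq\{x_1=0\}$. This is impossible, so the type is $(3,2,1)$. Suppose that $\ell\not\subset\Gamma$. The point $O$ is singular for $n\in\{11,13\}$, and it is not a node for $n=13$. This gives (iv).

Suppose that $\ell\subset\Gamma$, and let $M+bL$ be the class of its equation. The residual cubic $c$ is not divisible by $x_1$. Hence $0\leqslant b\leqslant3d_2+4-2d$, and the right side equals $1,-1,0$ for $n=5,11,13$. If $b=0$, then $\ell$ is split, and $P$ is a triple root of $c|_\ell$, whose leading coefficient has degree at most $1$. Then the flag is split, contrary to (A3). So $n=5$, $b=1$, and $c$ is linear in $x_3$. Eliminating $x_3$ from the equations of $\ell$ and $c$, we get a multiple of $u^3$ in which the coefficient of $x_2^3$ has degree $1$. So $u$ is split, and we get (v).
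\end{proof}

\begin{lemma}\label{lem:H5}
In case \textup{(iv)}, let $n=5$ and $r\geqslant5$. The flag is split if $\ell$ is split, or if $P$ is split and $f$ contains $x_1x_3^3$, or if $r\geqslant6$. If the flag is split, then in suitable coordinates
$$
f=g(t)z^2+g'(t)x_2x_3z+x_3^2(\alpha x_1x_3+\gamma x_2^2),
$$
where either $z=Q$, or $z=l(t)x_1x_3+l'(t)x_2^2$ with coprime linear forms $l,l'$ and constant $g,g'$.
\end{lemma}

\begin{proof}
If $\ell=\{x_3=0\}$, then $P$ is a fourfold root of $f|_\ell$, whose leading coefficient has degree $2$. So $P$ is split. If $P=(1:0:0)$ and $x_1x_3^3$ occurs, the equation of $\ell$ divides the coefficient of $x_1$ in $f$, which is monic in $x_3$. So $\ell$ is split. If $r\geqslant6$, then $\Gamma$ is smooth at $O$, so $x_1x_3^3$ occurs. For $x_1=1$, the discriminant of $f$ in $x_3$ has degree $12$ in $t_1,t_2,x_2$, and it vanishes to order at least $7$ on the line $OP$. So this line is split. Then $P$ is a root of a monic cubic on it, and $P$ is split as well.

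For a split flag and the weights $(2,1)$, the form $f$ has parts of weights $4,5,6$ only. The first is $gz^2$, and the second is divisible by $z$ since $r\geqslant5$.
\end{proof}

In this normal form, set $x_1=1$. Near $P$, the critical value of $f$ as a function of $x_3$ is $\kappa x_2^6+O(x_2^7)$, where
\begin{equation}\label{eq:kappa}
\kappa=\theta^2\Big(\alpha\theta+\gamma-\frac{g'^2}{4g}\Big),\qquad\theta=-1\ \text{ or }\ \theta=-l'/l,\ \text{ respectively}.
\end{equation}
This is a rational function of degree at most $3$ on $\PP^1$. We call $f$ \emph{wild} if case (iv) occurs with $r\geqslant6$. Then $\alpha\ne0$ and $\kappa=0$. Hence $z=Q$, and either $f=Q(gQ+\alpha x_3^2)$, or $g$ is proportional to $g'^2$. In particular, a wild form is equivalent either to $Q(t_1t_2Q+x_3^2)$ or to a form that does not involve $t_1$. So a form satisfying (A) and (C) for all coordinates and weights is not wild.

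\begin{proposition}\label{prop:horizontal}
Suppose that $f$ is horizontally semistable and not wild. Then $\beta(w)\geqslant0$ for every horizontal valuation $w$. If $\beta(w)=0$, then $w$ is a test valuation, or $n=5$ and $f$ is exceptional or as in \textup{(i)}.
\end{proposition}

\begin{proof}
If $w$ is the order of vanishing along a curve of degree at least $2$, then $\beta(w)\geqslant\frac12-S(w)>0$. For a line, $\beta(w)\geqslant\frac12-s_i\geqslant0$, and equality forces the line to be $\{x_1=0\}$. So assume that the center of $w$ is a point $P$. Put
$$
b=(1-s_i)w_1+(1-s_j)w_2-\tfrac12\ow(f).
$$

\emph{Step 1: $w=\ow$, or $\zeta^2$ does not divide $\ini_{\ow}f$.} By Lemmas \ref{lem:compare} and \ref{lem:S}, we have $\beta(w)\geqslant\beta(\ow)$ and $\beta(w)\geqslant b$. The latter inequality is strict if $w\ne\ow$.

If $\ow(f)\leqslant w_1+w_2$, then $b>0$. This covers everything except triple points and tangent flags at points $\mathbb{A}_{\geqslant2}$. For the tangent flag at a cusp, $\ow(f)=\min\{2w_1,3w_2\}$. It is enough to consider the weights $(3,2)$, for which $b=\frac{d_j+3d_k}{4d}$. This is positive, because $\{x_1=0\}\subset\Gamma$ when $d_2=d_3=0$.

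Consider the tangent flag in cases (ii), (iii), (iv). If it is split, then $\ow$ is a test valuation and $b=\beta(\ow)\geqslant0$. Otherwise $d_k>d_i$ and $\ow(f)\leqslant\min\{2w_1,w_1+2w_2\}$. Checking the weights $(1,1)$, $(2,1)$, $(1,0)$, we get $b>0$.

In case (i), we have $S(\ow)\leqslant\frac14(w_1+w_2)$. For $n\in\{10,17\}$ this is Lemma \ref{lem:S}. For $n=5$, the forms $x_3,u$ span a subbundle $\mathcal{O}^{\oplus2}$ with quotient $\mathcal{O}(3)$. So taking initial forms for $\ord_P$ degenerates $H^0(mM)$ to the corresponding space on $\F(3,0,0)$. This does not decrease $\ow$, and Lemma \ref{lem:S} on that scroll gives the claim. Since $\ow(f)\leqslant w_1+2w_2$, we get $\beta(w)\geqslant\frac14(w_1-w_2)$. If $w_1=w_2$, then $w$ is a multiple of $\ord_P$.

In case (v), let $y$ be the equation of $\ell$. Then
$$
\sigma(y)=\frac13\int_0^1\Big(\frac12(2-3u)_+^3-(1-2u)_+^3\Big)du=\frac{13}{72}.
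$$
If $y|_{x_2=0}$ is irreducible, then $\ow=v_{(0,w_2,0,0,0),y,w_1}$. Otherwise we can change $x_3$ so that $y$ does not involve $x_1$, and then $\ow=v_{(0,w_2,w_2,0,0),y,w_1-w_2}$. In both cases, Lemma \ref{lem:aug} gives $S(\ow)\leqslant\frac{13}{72}w_1+\frac{29}{72}w_2$. As $\ow(f)=\min\{2w_1,w_1+3w_2\}$, we get $\beta(\ow)>0$.

\emph{Step 2: $\ini_{\ow}f$ is proportional to $\zeta^2$.} We are in case (iii) or (iv), and we may assume that $(w_1,w_2)=(2,1)$. Near the center of $w$ on the weighted blowup, there are formal coordinates $\xi,\eta$ such that the exceptional curve is $\xi=0$ and the strict transform of $\Gamma$ is $\eta^2=\xi^{r-3}$. A toric resolution of this curve shows that
$$
w(f)-4\leqslant\min\{2\rho,\ \rho+\lambda\},\qquad\text{where }\lambda=\tfrac{r-3}2.
$$
Both bounds are attained only by the monomial valuation $w^*$ with weights $(1,\lambda)$ in $\xi,\eta$. Therefore, if $S(w)\leqslant2s_i+s_j+\sigma'\rho$ with $0<\sigma'<\frac12$, then
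\begin{equation}\label{eq:loss}
\beta(w)\geqslant s_k-s_i-\sigma'\lambda,
\end{equation}
and equality implies $w=w^*$.

In case (iii), we can take $\sigma'=\sigma$. Write $f=z^2+h$, and replace $z$ by $z+g/2$ as long as $\ini_{\ow}h=g\ini_{\ow}z$ for some $g\in R$. When this stops, $\ow(h)=r+1$. Then $w^*$ is the test valuation of this decomposition, and the right side of \eqref{eq:loss} is $\beta(w^*)\geqslant0$.

In case (iv), take $\sigma'=\frac12s_2$. The right side of \eqref{eq:loss} is at least $\frac1{32}$ for $n=11$, equals $\frac1{16}$ for $n=13$, and equals $\frac{5-r}{12}\geqslant0$ for $n=5$. It remains to consider $n=r=5$ and $w=w^*$. If $\ell$ is split, we apply Lemma \ref{lem:H5}. Either $z=Q$ and $f$ is exceptional, or we can take $\sigma'=\sigma(z)=\frac7{48}$, which gives $\beta(w)>0$.

If $\ell$ is not split, its equation has class $M+eL$ with $e\geqslant1$. So it divides a section of $mM$ at most $2m/3$ times. The valuation $w$ is a $(1,3)$-weighted blowup of $P$ with $w(\ell)=2$. By B\'ezout's theorem, $w(\varphi)\leqslant\frac32\deg\varphi$ whenever $\varphi$ does not vanish on $\ell$. Hence $w\leqslant\frac{11}6m$ on non-zero sections of $mM$. On the other hand, the right side of \eqref{eq:count2} has order $m^3$ whenever $\tau/m$ is a constant smaller than $2$. So the first bound in Lemma \ref{lem:S} is strict, and $\beta(w)>0$.
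\end{proof}

\subsection{Vertical valuations}\label{ss:vertical}

Suppose now that $f$ satisfies (A), (B) and (C). Fix a fiber $F$, and consider coordinates with $F=\{t_1=0\}$. Put $t=t_1/t_2$, and scale the valuations centered in $F$ so that $v(t)=1$.

\begin{lemma}
Among the test valuations centered in $F$, there is one that minimizes $\beta$.
\end{lemma}

\begin{proof}
Give $t_1,t_2$ the weights $1,0$. For fixed coordinates and $z$, the weights for which $\ini(z)$ is admissible form a closed union of cones of the normal fan of its Newton polytope. Indeed, a form with an admissible initial form is admissible. As the coordinates and $z$ vary, we get only finitely many such unions and finitely many functions \eqref{eq:A}, \eqref{eq:B}. These functions are rational, piecewise linear and non-negative. On the boundary $\wt(h)=2\wt(z)$, the limit of \eqref{eq:B} is $\langle p,a\rangle-2\wt(z)\geqslant2\beta(v_a)$. So the infimum is attained.
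\end{proof}

Let $v_*$ be a minimizer, with weights $a$. It degenerates $(\F,B)$ to a pair $(Y,B_0)$ over $\PP^1$, which has a $\mathbb{G}_m$-action that is non-trivial on the base. If $v_*=v_a$, then $Y=\F$ and $B_0=\{\ini(f)=0\}$. Otherwise, put $z_0=\ini(z)$ and $h_0=\ini(h)$. Then $Y=\{z_0=0\}$ is a hypersurface in a $\PP(1,1,1,2)$-bundle, and $B_0=\{y^2+h_0=0\}$. By \eqref{eq:conic}, the ring $R[y]/(z_0)$ is normal and its irrelevant locus has codimension at least $2$. So its component of class $mM$ is $H^0(Y,mM)$. We define $\beta_Y$ for $(Y,\frac12B_0)$ and $M$ in the same way as $\beta$.

\begin{lemma}\label{lem:key}
If $\beta_Y\geqslant0$ on all horizontal valuations, then $\beta(v)\geqslant\beta(v_*)$ for all $v$ centered in $F$.
\end{lemma}

\begin{proof}
Take a sufficiently divisible $N$, and put $t_1=\tau^N$, $t_2=1$. Replace each $x_i$ by $\tau^{N\wt(x_i)}x_i$, and do the same with $y$ if it is present. We obtain a projective family $\mathcal{Y}\to\mathbb{A}^1_\tau$, which is the base change of $\F$ for $\tau\ne0$. Its central fiber $E$ is the fiber of $Y$ over $t=1$, and $\ord_E$ restricts to $Nv_*$.

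Let $D$ be a basis type divisor compatible with $v$ and $v_*$. The initial forms of the basis give a $\mathbb{G}_m$-invariant basis type divisor $D_0$ on $Y$. By (II), for $m\gg0$ the pair $(Y,\frac12B_0+(1-\varepsilon)D_0)$ is log canonical on a general fiber. By invariance, it is log canonical on $E$. Let $\widetilde B,\widetilde D$ be the closures in $\mathcal{Y}$ of the pullbacks of $B,D$ to $\tau\ne0$. They restrict to $B_0|_E$ and $D_0|_E$. By inversion of adjunction \cite{Ka}, the pair $(\mathcal{Y},E+\frac12\widetilde B+(1-\varepsilon)\widetilde D)$ is log canonical near $E$.

Put $c=A(v_*)-\frac12v_*(f)-v_*(D)$. The log canonical divisors of $(\mathcal{Y},E+\frac12\widetilde B+\widetilde D)$ and $(\F,\frac12B+D+cF)$ are $\mathbb{Q}$-trivial over the base, and $v_*$ has log discrepancy zero for the second pair. Hence the first pair is the crepant pullback of the second. For an extension $v'$ of $v$ to $\mathcal{Y}$, we get
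$$
A(v)-\tfrac12v(f)-v(D)-c\geqslant-\varepsilon v'(\widetilde D)\geqslant-\frac{\varepsilon}{1-\varepsilon}A_{\mathcal{Y}}(v').
$$
Let $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:conic}
If $v_*$ is as in \eqref{eq:B}, then $\beta_Y\geqslant0$ on all horizontal valuations.
\end{lemma}

\begin{proof}
Replacing $z$ by $z-g/2$, we can replace $h_0$ by $h_0+gz_0$ for any $a$-homogeneous $g$ of the appropriate class and weight. In particular, $z_0\nmid h_0$ by minimality. Choose coordinates in which $z_0$ is as in \eqref{eq:conic}.

The geometric generic fiber of $Y$ is $\PP(1_\xi,1_\eta,4_y)$, where $\xi,\eta$ parametrize the conic $T=\{z_0=0\}$. Apply Lemma \ref{lem:compare}. The form $\zeta$ involves $y$. So it divides an initial form of $y^2+h_0$ at most once, and an initial form of a section of $mM$ at most $m/2$ times. Hence $\beta_Y(w)\geqslant\beta_Y(\ow)$.

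Let $\ow$ have weights $w_1\geqslant0$, $0$, $w_2$ on $\xi,\eta,y$. Let $P\in T$ be the point $\xi=0$, and put $\nu=\ord_P(h_0)$. Let $S_P$ be the limit of the mean value of $\ord_P/m$ on compatible bases of $H^0(Y,mM)\subset\bigoplus y^jR/(z_0)$. The limit of the mean value of $j/m$ is $\sigma$, so
$$
\beta_Y(\ow)=(1-S_P)w_1+(1-\sigma)w_2-\tfrac12\min\{2w_2,\nu w_1\}\geqslant\big(1-S_P-\tfrac12\sigma\nu\big)w_1.
$$
Thus it is enough to prove that
\begin{equation}\label{eq:SP}
S_P+\tfrac12\sigma\nu\leqslant1\quad\text{for all }P\in T.
\end{equation}

Call $P$ \emph{good} if its tangent flag is split in $a$-homogeneous coordinates, and the initial form of $z_0$ for the weights $e=(2,1)$ on this flag is admissible. Then the filtration of $R/(z_0)$ induced by $e$ is $\ord_P$, because its graded ring is a domain. So $S_P=2s_i+s_j-2\sigma$, and we may assume that $h_0$ has $e$-weight $\nu$. Minimality of $v_*$ in the direction $a+\varepsilon e$ gives $\langle p,e\rangle\geqslant4(1-\sigma)+\sigma\nu$, which is \eqref{eq:SP}. By \eqref{eq:conic}, the points of $T\cap\{x_1=0\}$ are good.

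Let $P\notin\{x_1=0\}$. Apply \eqref{eq:count} to the components of $R/(z_0)$, using the monomials not divisible by the first term in \eqref{eq:conic}. Each $N^u$ consists of all binary forms of a given degree with prescribed vanishing at the points of $T\cap\{x_1=0\}$. So the orders at $P$ of its elements are $0,1,\dots,\dim N^u-1$. Since $\dim N^u\leqslant2(m-2j)+1$, we get $S_P\leqslant1-2\sigma$. Hence we may assume that $\nu\geqslant5$.

If $n\in\{7,8,9\}$, substitute $x_3=-cx_1^2/x_2$ in $h_0$. The result has degree at most $4$ in $t_1,t_2$. So $x_1/x_2$ is constant at $P$, and $P$ is good after a change of $x_1$. If $n=6$, then $z_0$ is a quadric surface in $\PP^3$, on which the quartic $h_0$ vanishes to order at least $5$ along the curve given by $P$. So the quadric is a cone, the curve is a line, and the tangent plane along it is constant. Again $P$ is good.

Let $n=5$, so that $z_0=x_2x_3+cx_1^2$ with $\deg c=3$. The component of $R/(z_0)$ of class $\mu M+jL$ comes from line bundles of degrees $j+\min\{2\mu-i,2\mu+2i\}$, where $|i|\leqslant\mu$. So $\frac12\sum_u(\dim N^u)^2$ has leading term $\frac{23}{12}\mu^3+2\mu^2j$, and
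$$
S_P\leqslant2\int_0^{1/2}\Big(\frac{23}{12}(1-2u)^3+2u(1-2u)^2\Big)du=\frac9{16}=1-3\sigma.
$$
This proves \eqref{eq:SP} for $\nu\leqslant6$. Suppose that $\nu\geqslant7$. The polynomial $x_2^3h_0(1,x_2,-c/x_2)$ has total degree $9$ and degree at most $7$ in $x_2$. So it equals $g(x_2-l)^7$ with non-zero forms $g(t)$, $l(t)$ of degrees $2$ and $1$. Its constant term in $x_2$ is $-\alpha c^3$, where $\alpha$ is the coefficient of $x_1x_3^3$ in $h_0$. Hence $\alpha\neq0$, and $c$ is proportional to $l^3$. Taking $\wt(x_1)=0$, we get $\wt(x_2)=\wt(l)$ and $\wt(x_3)=2\wt(l)$. So $\wt(h_0)=2\wt(z_0)$, a contradiction.
\end{proof}

If $v_*=v_a$, then $f_0=\ini(f)$ is horizontally semistable. Indeed, a violation of (A) or (B) for $f_0$ and weights $e$ would give a test valuation with weights $a+\varepsilon e$ and smaller $\beta$. So Proposition \ref{prop:horizontal} applies to $f_0$ unless it is wild.

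\begin{lemma}\label{lem:wild}
If $v_*=v_a$ and $f_0$ is wild, then $\beta(v)>0$ for all $v$ centered in $F$.
\end{lemma}

\begin{proof}
Write $f_0$ as in Lemma \ref{lem:H5}. By homogeneity, $g$ is a monomial, and the weights of $x_1,x_2,x_3$ may be taken to be $0,\frac12\wt(g),\wt(g)$. The case $g=t_1t_2$ violates (C). The case $g=t_1^2$ violates (A), since $6>\frac{31}6$. So $g=t_2^2$ and $v_*=\ord_F$. The quartic $B|_F$ has a single singular point $P$, of type $\mathbb{A}_6$ or $\mathbb{A}_7$.

In this case $\mathcal{Y}$ is an open subset of $\F$, and the proof of Lemma \ref{lem:key} works locally and with any coefficients $c,\mu>0$. Namely, let $P'$ be a point in the center of $v$. If $A(w)\geqslant cw(f_0)+\mu S(w)$ for all horizontal $w$ centered at $P'\in\PP^2_{\oK}$, then
\begin{equation}\label{eq:local}
A(v)\geqslant cv(f)+\mu S(v)+1-\tfrac7{12}\mu.
\end{equation}
If $P'\ne P$, Step 1 of the proof of Proposition \ref{prop:horizontal} allows us to take $(c,\mu)=(\frac12,1)$, so $\beta(v)>0$. Hence we may assume that the center of $v$ is $P$.

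For flags at $P$, we have $s_i,s_j\leqslant\frac13$. So Lemmas \ref{lem:compare} and \ref{lem:S} give
$$
A(w)-\tfrac13w(f_0)-2S(w)\geqslant(1-2s_i)w_1+(1-2s_j)w_2-\tfrac13\ow(f_0).
$$
For the tangent flag, the right side is $\frac12w_1+\frac13w_2-\frac13\min\{2w_1,4w_2\}\geqslant0$. For other flags, it is non-negative because $\ow(f_0)=2w_2$. So \eqref{eq:local} gives $A(v)\geqslant\frac13v(f)+2S(v)-\frac16$. We claim that $(\F,\frac23B+\frac29F)$ is log canonical at $P$. Then $A(v)\geqslant\frac23v(f)+\frac29$, and adding the two inequalities gives $2\beta(v)\geqslant\frac1{18}$.

To prove the claim, set $x_1=1$, and let $\Delta(t_1,t_2,x_2)$ be the discriminant of $f$ in $x_3$. It has degree $12$, and $B$ is given near $P$ by $\eta^2=\Delta$ for an analytic coordinate $\eta$. It is enough to show that $(\PP^2,\frac16\Delta+\frac29\{t_1=0\})$ is log canonical at the image of $P$. Indeed, adding the divisor $\eta=0$, we then see that $(\eta^2,\Delta)^{2/3}(t)^{2/9}$ is log canonical. The same holds with $(\eta^2,\Delta)$ replaced by a general member of this pencil, and such a member is obtained from $B$ by scaling $\eta$.

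Apply Lemma \ref{lem:compare} on this plane, with $t_1$ as one of the coordinates. Since $\ord_\zeta\leqslant6$ on forms of degree $12$, it suffices to consider monomial valuations $w$. After a change of $x_2$, the valuation $w$ is monomial in $x_2,t$, and we must show that
$$
w(\Delta)\leqslant6w(x_2)+\tfrac{14}3w(t).
$$
Let $e$ be the multiplicity of $x_2$ as a factor of $\Delta$. Then $\Delta$ contains a monomial $x_2^i$ with $i\leqslant8$ and a monomial $x_2^et^j$ with $j\leqslant12-e$. If $e\leqslant5$, these two monomials give the inequality, because $\frac{2(12-e)}{8-e}\leqslant\frac{14}3$. If $e\geqslant6$, the generic fiber of $B$ has a point of type $\mathbb{A}_{e-1}$ on $\{x_2=0\}$ that specializes to $P$. It is split, being a double root of a monic cubic. Apply Lemmas \ref{lem:bad} and \ref{lem:H5} to $f$, which is not wild. We get $e=6$, and \eqref{eq:kappa} allows us to take $j\leqslant3$.
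\end{proof}

Combining Lemmas \ref{lem:key}, \ref{lem:conic}, \ref{lem:wild} and Proposition \ref{prop:horizontal}, we obtain the following.

\begin{proposition}\label{prop:vertical}
If $f$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}, then $\beta(v)\geqslant0$ for every vertical valuation $v$. If equality holds for some such $v$, then it holds for a vertical test valuation.
\end{proposition}

\subsection{K-stable and K-polystable cases}

By Corollary \ref{cor:necessary}, it remains to prove that the conditions in the Main Theorem are sufficient. Part $(1)$ follows from Propositions \ref{prop:horizontal} and \ref{prop:vertical}. Note that their proofs do not assume that $(\F,\frac12B)$ is klt, and that $\beta\geqslant0$ implies this. So every form satisfying (A), (B), (C) defines a member of $H_n$.

If $n=5$ and $f$ is as in Lemma \ref{lem:bad}(i), we may assume that $u=t_1x_2+t_2^2x_1$. Then (A) fails for $a=(1,0,1,1,0)$, since $4>\frac72$. Hence, if $X$ is K-semistable and $f$ is not exceptional, every horizontal valuation with $\beta=0$ is a test valuation.

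Assume the conditions in part $(2)$. If (C) failed for $a$, then (A) would be an equality, so $a$ would be trivial and $f$ exceptional. Thus (C) holds, and the two propositions show that $\beta>0$ on non-trivial valuations. So $X$ is K-stable.

Assume the conditions in part $(3)$, and let $v$ be a $\mathbb{T}$-invariant valuation with $\beta(v)=0$. If $v$ is vertical, Proposition \ref{prop:vertical} gives a vertical $v_a$ with $\beta(v_a)=0$. Since $\ini(f)$ is equivalent to $f$, the torus $\mathbb{T}$ acts non-trivially on $\PP^1$. Hence we can twist $v$ by a rational cocharacter of $\mathbb{T}$ to make it horizontal. This does not change the degeneration. It does not change $\beta$ either, because the Futaki character of a K-semistable pair vanishes. So we may assume that $v$ is horizontal. Then $v$ is a test valuation, necessarily of the form $v_a$, and it degenerates the pair to itself. By (I), $X$ is K-polystable. This proves the Main Theorem.

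\subsection{Explicit cases}

\begin{proof}[Proof of Corollary \ref{cor:13}]
Write $f=\alpha x_1^2x_3^2+2cx_3+g$, where $c=\gamma x_2^3+\cdots$ and $g$ do not involve $x_3$. By (A2) and (A3), we may assume that $\alpha\gamma\neq0$. After a unique translation of $x_2$, we have
$$
c^2-\alpha x_1^2g=\gamma^2\Big(x_2^6+\sum_{k=2}^6b_kx_1^kx_2^{6-k}\Big).
$$
Translating $x_3$ and scaling, we reach the stated normal form. Equivalence classes of such $f$ correspond to $\mathrm{GL}_2$-orbits of $b=(b_2,\dots,b_6)$.

Suppose that $f$ is in normal form and $\ord_{t_1}b_k\geqslant k\theta$ for all $k$. The weights $a=(0,\theta,3\theta,1,0)$ give $\langle p,a\rangle-\wt(f)=\frac{1-2\theta}{10}$. For $\theta=\frac12$, the form $\ini(f)$ corresponds to the limit of $b$ under a one-parameter subgroup of $\mathrm{SL}_2$. By the Hilbert--Mumford criterion, the conditions on $b$ are necessary.

Conversely, take arbitrary coordinates. The coefficients of $\gamma^kb_k$ are homogeneous polynomials of degree $k$ in the coefficients of $f$. If $t_1^it_2^{k-i}$ occurs in $b_k$, comparing torus weights shows that $(1,2,1,\frac ik,1-\frac ik)$ is an average of $k$ exponents of $f$. Moreover,
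$$
p=\tfrac12(2,0,2,0,0)+\tfrac3{10}(0,3,1,0,0)+\tfrac15\big(1,2,1,\tfrac12,\tfrac12\big).
$$
So $p$ lies in the Newton polytope if $b$ is semistable, and in its interior if $b$ is stable. If $b$ is semistable and (A) is an equality, the three displayed points have weight $\wt(f)$. Then $\ini(f)$ corresponds to a limit of $b$ under a one-parameter subgroup of $\mathrm{SL}_2$, so it is equivalent to $f$ if $b$ is polystable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:10}]
Here $f=x_1c+x_1^2(\cdots)$ and $p=(1,\frac32,\frac32,\frac12,\frac12)$. So $p$ lies in the Newton polytope of $f$ if and only if it lies in that of $x_1c$. Changes of coordinates act on $c$ through $\mathrm{GL}_2\times\mathrm{GL}_2$, which gives the first assertion. If $X$ is K-polystable, the weights $(1,0,0,0,0)$ show that $f$ is equivalent to $x_1c$, and then $c$ must be polystable.

Conversely, let $f$ be equivalent to $x_1c$ with $c$ polystable, and suppose that (A) is an equality. Then $\ini(f)=x_1c'+x_1^2(\cdots)$ with $c'$ in the orbit of $c$. In particular, $\ini(f)$ satisfies (A). The cubic $\ini(f)/x_1$ is a limit of cones, so it has a triple point. This point is split by Lemma \ref{lem:bad}(i). Hence $\ini(f)$ is equivalent to $x_1c'$, and so to $f$.
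\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
For $n=13$, use Corollary \ref{cor:13}: if $\ord_{t_1}b_k\geqslant k/2$ for all $k$, then $B$ is singular at $\{t_1=x_2=x_3=0\}$. In the other cases, every singular point of $B$ is a node of its fiber. Also $f$ is not exceptional, since exceptional forms are singular along $\{x_2=x_3=0\}$.

Put $m=(1,0,3)$ for $n=5$, $m=(1,1,2)$ for $n\in\{7,8,11\}$, and $m=(1,\frac32,\frac32)$ for $n=12$. In all coordinates, $(m,0,0)$ lies in the Newton polytope of $f$. Let $\theta=2-2s_0$, which equals $\frac56,\frac12,\frac3{10},\frac38,\frac15$ for $n=5,7,8,11,12$. Then $(1-\theta)m_i\leqslant p_i$, with equality only for $n=8$ and $i=3$. Take non-trivial normalized weights $a=(a_1,a_2,a_3,b,0)$ with $a_k=0$. We get
\begin{equation}\label{eq:theta}
(1-\theta)\wt(f)+\theta b\leqslant\langle p,a\rangle.
\end{equation}
Let $P=\{t_1=x_i=x_j=0\}$, where $\{i,j,k\}=\{1,2,3\}$.

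Either $\wt(f)\leqslant a_i+a_j<\langle p,a\rangle$, or the local equation of $B$ at $P$ contains the linear term $t_1$. In the latter case $\wt(f)\leqslant b$, and \eqref{eq:theta} gives (A). Equality would force $n=8$, $a_1=a_2=0$ and $\wt(f)=2a_3>0$. Then $B$ would cut out the line $\{t_1=x_3=0\}$ doubly on its fiber, so $B$ would be singular at a point of this line. Hence (A) is strict.

Consider a decomposition as in (B). Since $\ini(z)$ has rank $3$, we have $3\wt(z)\geqslant2(a_i+a_j)$. If $\wt(z)=0$, then $a_i=a_j=0$, and $\wt(h)=b$, because $B$ is not singular along $\{t_1=z=0\}$. If $\wt(z)>0$, then $\wt(f)>a_i+a_j$, so $P$ is a smooth point of $B$. As $z(P)=0$, the forms $f$ and $h$ have the same linear part at $P$, which must be a multiple of $t_1$. In both cases $\wt(f)<\wt(h)\leqslant b$. Since $\sigma<\theta$, inequality \eqref{eq:theta} shows that (B) is strict.
\end{proof}

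\end{document}
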